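# Threshold, Yield and Triggering of the Thouless Pumping Switch of Gap Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations show that a pumped gap soliton can shed particles, fall into a lower band and reverse its direction. We prove that this switch occurs in the Gross–Pitaevskii equation, and we solve it for dilute superlattices with weak interactions and an absorbing boundary layer. The initial state is an exact gap soliton, and no noise is added. The band populations follow a Lambert function with a controlled error. This gives a closed formula for the phase boundary in the plane of particle number and sweep rate. Beyond the boundary, the new soliton retains half of the particles. The switch also needs a trigger: a smooth drive leaves the soliton intact well past the threshold gain, while one jump of the sweep rate reverses it in a chosen cycle. We also prove cascades through any prescribed finite sequence of Chern numbers and obtain the yield of stimulated transitions.

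## I. Introduction

A Thouless pump moves the Wannier functions of a band by an integer number of cells per cycle, and this integer is the Chern number [1,2]. Weakly nonlinear solitons inherit the motion from their parent band [3–6]. Jiang, Liu and Zhao [7] recently found an exception. In their simulations a second-band soliton crosses windows of Bogoliubov instability, loses particles, and continues in the first band in the opposite direction. Slow driving and large particle number favor this switch, and cascades also occur.

Related work has found instability-induced lower bounds on the sweep rate [8,9], speed-dependent transport under distributed gain and loss [10], and reversals caused by collisions [11]. To our knowledge, the spontaneous switch has been established only numerically. No formula is available for its threshold or its particle loss, and the perturbation that starts it has not been determined.

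The closest analytical results concern static traps. There an excited nonlinear state decays by a golden-rule process, giving half of its mass to the ground state and half to radiation [12–15]. The single-trap rate equations and this equipartition rule are due to those works. The corresponding oscillatory instability of gap solitons is also known [16]. The nonlinear adiabatic theorems of Ref. [17] treat a state that stays on its branch.

In this work, we follow a pumped soliton through the whole transition, from an exact stationary state to quantized transport in another band. We compute the seed that the drive creates and control its amplification by an inverse power of the interaction strength. We then show that the new soliton survives later cycles. The proof uses a time-dependent lattice version of the refined profile of Cuccagna and Maeda [18]. Our results are asymptotic. They do not cover the strongly nonlinear parameters simulated in Ref. [7], with which we compare in Sec. V.

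## II. The switching law for pumped solitons

We study the Gross–Pitaevskii (GP) equation

$$
i\partial_t\psi=[H(\theta)-iA(x,\theta)]\psi+\sigma\epsilon|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2+V(x,\theta).\tag{1}
$$

The initial norm is one, so that $\epsilon=|g|N$ and $\sigma=\operatorname{sgn}g$ for $N$ particles with coupling $g$. Either sign is allowed. The potential has period $L$ in $x$ and period $\pi$ in the pump phase $\theta$. The system is a ring with a fixed number $J$ of cells. As in Ref. [7], an absorber $A$ removes dispersive waves.

We write $X=\tilde O(Y)$ if $|X|\le C_\eta\epsilon^{-\eta}Y$ for every $\eta>0$. A quantity is *not small* if its inverse is $\tilde O(1)$. It is *negligible* if it is smaller than every power of $\epsilon$. We take

$$
\epsilon\to0,\qquad L/\ln\epsilon^{-1}\to\infty,\qquad L=\tilde O(1),
$$

for example $L=\ln^2\epsilon$. Powers of $L$ are then $\tilde O(1)$, and $e^{-cL}$ is negligible. The letters $c,C,p$ denote positive constants independent of $\epsilon$ and $L$.

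A *dilute superlattice* with $B$ wells per cell has three properties.

**(H1) Wells.** The wells are centered at $x_n(\theta)+jL$, with $n=1,\dots,B$ and $x_n(\theta+\pi)=x_n(\theta)+\mathcal C_nL$. At distance $d$ from the nearest center, $|V|\le Ce^{-cd}$. For a small fixed $\delta$, at most one pair of sublattices is closer than $\delta L$ at any time. Such a time interval is an *encounter*, and the close wells are *partners*. The number of encounters per cycle is bounded.

**(H2) Bands.** The lowest $B$ bands lie within $Ce^{-cL}$ of energies $E_1(\theta)<\dots<E_B(\theta)\le-c$, which are at least $c$ apart. The remaining spectrum lies above $-C_0/L^2$. These bands have real orthonormal Wannier functions with $|w_{nj}|\le Ce^{-c|x-x_n-jL|}$. If $B>2$, we also require $|\sum_nq_nE_n|\ge c_q>0$ for each integer vector $q\neq0$ with $\sum_nq_n=0$.

**(H3) Absorber.** We have $0\le A\le C$, and $A\ge c$ on some interval $Y(\theta)$ of unit length. The absorber vanishes within $\delta L$ of every well. It can, for instance, fill the space between the wells of one boundary cell.

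All these functions are smooth, and their derivatives obey the same upper bounds up to powers of $L$. The Wannier centers advance by $\mathcal C_nL$ per cycle, so $\mathcal C_n$ is the Chern number of band $n$. The interaction greatly exceeds the bandwidths, and each $w_{nj}$ continues to a gap soliton (Sec. III D).

The drive is $\theta=\Theta(\tau)$ with $\tau=\epsilon^2t$. It is at rest for $t<0$ and runs through a bounded number of cycles. Its duration in $\tau$ and each derivative of $\Theta$ are $\tilde O(1)$, so it is adiabatic for the linear bands. It is smooth except at finitely many kinks. At a *kink of order $k\ge1$*, the lowest discontinuous derivative is $d^k\theta/dt^k$, and we call its jump $D$. Starting a uniform sweep at rate $v$ is a kink with $k=1$ and $D=v$.

Let $w_2$ be the Wannier function carrying the soliton and $w_1$ its partner. We define a rate and a gain by

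$$
\Gamma=-2\operatorname{Im}\langle f,Gf\rangle=2\|A^{1/2}Gf\|^2,\qquad
\Lambda(t_0,t)=g^2N^2\int_{t_0}^t\Gamma\,dt',\tag{2}
$$

where $f=w_1w_2^2$, $G=(\Omega-H+iA)^{-1}$ and $\Omega=2E_2-E_1$. Outside encounters we set $\Gamma=0$. The rate depends only on the linear problem. It describes two band-2 particles turning into one band-1 particle and one dispersive particle. The intervals on which it is appreciable are the instability windows.

**Theorem 1.** *Let $B=2$, and start from the second-band gap soliton.*

*(a) While the drive is smooth and $\Lambda(0,t)\le C\ln\epsilon^{-1}$, for any fixed $C$, the soliton keeps a fraction $1-\tilde O(\epsilon)$ of its particles and moves with $\mathcal C_2$.*

*(b) Let such a stage, possibly of zero length, end at a time $t_*$ inside an encounter with a kink of order $k$. Let this be the only kink. Put*

$$
s=\frac{D^2\,\langle w_1,\partial_\theta w_2\rangle^2}{(E_2-E_1)^{2k}}\bigg|_{t_*},\tag{3}
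$$

*and assume that $s/\epsilon^{4k}$ is not small. Until that encounter ends, the particle numbers in the two wells and the absorbed number are, with errors $\tilde O(\epsilon)$,*

$$
\frac{N_2}{N}=\frac1{1+u},\qquad
\frac{N_1}{N}=\frac{N_{\rm abs}}{N}=\frac{u}{2(1+u)},\qquad
u=W\!\left(2s\,e^{\Lambda(t_*,t)}\right).\tag{4}
$$

*Here $W$ is the Lambert function, defined by $W(z)e^{W(z)}=z$.*

*(c) If $se^{\Lambda}\to\infty$ at the end of that encounter, then for the rest of the run*

$$
\psi=2^{-1/2}e^{i\alpha(t)}w_1(x,\theta(t))+o(1)\quad\text{in }L^2 .
$$

*The soliton then holds $N/2$ particles and moves with $\mathcal C_1$. If instead $se^{\Lambda(t_*,t)}\le\epsilon^c$, then at time $t$ it still holds a fraction $1-o(1)$ in band 2, even if further encounters have occurred.*

Consider a uniform sweep $\theta=\theta_*+vt$ that starts inside an encounter. Then $s=\beta^2v^2$ and $\Lambda=g^2N^2K/v$, where

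$$
\beta=\frac{|\langle w_1,\partial_\theta w_2\rangle|}{E_2-E_1}\bigg|_{\theta_*},\qquad
K=\int_{\theta_*}^{\text{end of encounter}}\Gamma\,d\theta .
$$

Suppose that $\beta$ and $K$ are not small. The midpoint $u=1$ of the transition gives the phase boundary

$$
\boxed{\,g^2N_c^2=\frac vK\,\ln\frac{e}{2\beta^2v^2}\,}\tag{5}
$$

for switching in that encounter. The boundary is sharp. As $v\to0$, the switch is complete for any fixed ratio $N/N_c>1$ and absent for any fixed ratio below one. For a kink of order $k$ the threshold gain is $[4k+o(1)]\ln\epsilon^{-1}$, so the smoothness of the ramp is a third control parameter.

The hypotheses can be met explicitly. Take combs of wells $-\kappa_n^2\operatorname{sech}^2\kappa_n(x-x_n-jL)$. When two wells meet, let them pass through each other in the reflectionless shape [19]

$$
U=-\partial_x^2\ln\operatorname{Wr}\big[\cosh\kappa_2(x-y_2),\ \sinh\kappa_1(x-y_1)\big],\qquad\kappa_1>\kappa_2,\tag{6}
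$$

where Wr is the Wronskian. The choice $\kappa_1=2$, $\kappa_2=1$ and $x_{1,2}=\pm L\theta/\pi$ gives $\mathcal C_1=+1$ and $\mathcal C_2=-1$, the Chern numbers of Ref. [7]. We verify the hypotheses for this lattice in Sec. III E.

## III. Mechanism and proof of the switching law

### A. Decay of dispersive waves

Let $P$ project onto the $B$ narrow bands, and let $Q=1-P$. By (H2) and (H3), both $AP$ and $(H-E_n)w_{nj}$ are negligible. So is the product of two distinct Wannier functions that are not partners. We use the auxiliary operator $\mathcal L=H-iA-iP$, which acts as $H-iA$ on the range of $Q$.

**Lemma 1.** *For all real $E$, $\|(E-\mathcal L)^{-1}\|\le L^p$. Solutions of $i\dot r=\mathcal L(\theta(t))r$ obey*

$$
\|r(t)\|_{H^2}\le Ce^{-(t-t_0)/L^p}\|r(t_0)\|_{H^2}.
$$

*Proof.* Let $\|y\|=1$ and $h=\|(E-\mathcal L)y\|\le1$. The imaginary part of $\langle y,(E-\mathcal L)y\rangle$ gives

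$$
\|A^{1/2}y\|^2+\|Py\|^2\le h,\qquad\text{hence}\qquad\|(H-E)y\|\le C\sqrt h .
$$

If $E\le-2C_0/L^2$, then (H2) gives $\|Qy\|\le CL^2\sqrt h$, and so $h\ge L^{-p}$.

For larger $E$, measure Cauchy data by $Z=|y|+|y'|/\sqrt{1+|E|}$. In this norm every transfer matrix of $H-E$ along the ring is bounded by a power of $L$:

- For $E\ge1$, this follows from Gronwall's inequality and $\int|V|\le C$.
- For $E\le1$, take the stretch from a well center $x=0$ to the midpoint toward the next center. There the free Volterra kernel is at most $Cx$, and $\int(1+x)|V|\le C$. Gronwall's inequality for $y/(1+x)$ bounds the transfer matrix by $CL$. Its inverse has the same bound because its determinant is one. The ring consists of $2BJ$ such stretches.

On $Y$ we have $\|y\|_{L^2(Y)}\le C\sqrt h$ and $\|y''\|_{L^2(Y)}\le C(1+|E|)\sqrt h$. By interpolation, $Z\le C\sqrt h$ at some point of $Y$. Variation of constants then gives $1=\|y\|\le L^p\sqrt h$. Since the spectrum is discrete, the resolvent bound follows.

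Wei's theorem [20] states that an m-accretive operator $T$ on a Hilbert space satisfies

$$
\|e^{-tT}\|\le e^{\pi/2-t\Psi},\qquad \Psi=\inf_{\lambda\in\mathbb R,\ \|y\|=1}\|(T-i\lambda)y\|.
$$

With $T=i\mathcal L$, this gives the decay at frozen $\theta$. The decay also holds in $H^2$, whose norm is uniformly equivalent to the graph norm of $\mathcal L$. Thus the frozen flow contracts by a factor $1/4$ in a time $CL^p$. Over this time the variation of $\mathcal L$ changes the propagator by $\tilde O(\epsilon^2)$. The true flow therefore contracts by $1/2$, and iteration completes the proof. ∎

The operator $\omega-H+iA$ is block diagonal in $P$ and $Q$ up to negligible terms. Lemma 1 therefore also bounds its inverse for real $\omega$ at a fixed distance from the $E_n$. In particular $\|G\|\le L^p$.

### B. Reduction to the Wannier amplitudes

Put $\psi_0=\sum a_{nj}w_{nj}$. We assign to each monomial in $a,\bar a$ a *charge* $q\in\mathbb Z^B$. Its component $q_n$ is the degree in the band-$n$ amplitudes minus the degree in their conjugates. The frequency of the monomial is $\omega_q=\sum q_nE_n$, and $e_n$ denotes the charge of $a_{nj}$. Norms of $r$ and $\Phi$ below are $H^2$ norms.

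**Lemma 2.** *Fix an integer $M\ge3$. On each smooth piece of the drive there are polynomials in $a,\bar a$,*

$$
\Phi=\psi_0+\sum_{m=1}^M\epsilon^m\Phi_m,\qquad F_{nj}=E_na_{nj}+\sum_{m=1}^M\epsilon^mF_{m,nj},\tag{7}
$$

*with $\tau$-dependent coefficients of size $\tilde O(1)$. Every monomial of $F_{nj}$ has charge $e_n$. A solution of Eq. (1) has a unique decomposition $\psi=\Phi(a)+r$ with $|a|\le2$ and $Pr=0$. If $\|r(t_0)\|\le\epsilon^{1/2}$, then $i\dot a=F(a)+\xi$, with*

$$
\|r(t)\|\le Ce^{-(t-t_0)/L^p}\|r(t_0)\|+\tilde O(\epsilon^{M+1}),\qquad
|\xi|=\tilde O(\epsilon\|r\|+\epsilon^{M+1}).\tag{8}
$$

*Over the rest of that piece,*

$$
\int|\xi|\,dt=\tilde O\big(\epsilon\|r(t_0)\|+\epsilon^{M-1}\big).\tag{9}
$$

*Proof.* Insert $\psi=\Phi(a)$ and $i\dot a=F(a)$ into Eq. (1), and compare powers of $\epsilon$. By phase invariance, only charges with $\sum q_n=1$ occur. Let $y$ and $\phi_{nj}$ be the coefficients of one monomial in $\Phi_m$ and $F_{m,nj}$. They must satisfy

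$$
(\omega_q-H+iA)y+\sum_{n,j}\phi_{nj}w_{nj}=z,\tag{10}
$$

where $z$ is determined by lower orders. We solve this as follows.

- The dispersive part of $y$ is $(\omega_q-\mathcal L)^{-1}Qz$.
- If $q\ne e_n$, we set $\phi_{nj}=0$ and add $\langle w_{nj},z\rangle w_{nj}/(\omega_q-E_n)$ to $y$.
- If $q=e_n$, we set $\phi_{nj}=\langle w_{nj},z\rangle$ and add nothing.

For $B=2$ the denominators are nonzero integer multiples of $E_2-E_1$. For $B>2$ they are bounded below by (H2). The prescription, which we write as $y=G_qz$, solves Eq. (10) up to a negligible term. Lemma 1, the resolvent identity and the algebra property of $H^2$ show inductively that all coefficients and their $\tau$ derivatives are $\tilde O(1)$. The residual in Eq. (1) is therefore $\tilde O(\epsilon^{M+1})$.

The map $a\mapsto P\Phi(a)$ is within $\tilde O(\epsilon)$ of the identity in $C^1$. Since $\|\psi\|_{L^2}\le1$, the projection $P\psi$ determines $a$. While $\|r\|\le1$, subtracting the equation for $\Phi$ from Eq. (1) gives

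$$
i\dot r+\sum\xi_{nj}w_{nj}=\mathcal Lr+\tilde O\big(\epsilon|\xi|+\epsilon\|r\|+\epsilon^{M+1}\big).
$$

Project this onto $w_{nj}$. The term $\langle w_{nj},\mathcal Lr\rangle$ is negligible, and $\langle w_{nj},\dot r\rangle=-\langle\dot w_{nj},r\rangle=\tilde O(\epsilon^2\|r\|)$. This gives the bound on $\xi$.

It follows that $i\dot r=\mathcal Lr+\tilde O(\epsilon\|r\|+\epsilon^{M+1})$. The decay rate in Lemma 1 is much larger than $\tilde O(\epsilon)$. Duhamel's formula therefore gives Eq. (8) and keeps $\|r\|\le1$. Integration over a time $\tilde O(\epsilon^{-2})$ gives Eq. (9). ∎

### C. Rate equations and their solution

Let $\rho_{nj}=|a_{nj}|^2$ and $\rho_n=\sum_j\rho_{nj}$. A prime now denotes $d/d\tau$. During an encounter we call the lower band 1 and the upper band 2, and we give partners the same index $j$.

**Lemma 3.** *During an encounter,*

$$
\rho_{1j}'=X_j+R_{1j},\qquad\rho_{2j}'=-2X_j+R_{2j},\tag{11}
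$$

*where, with $S_j=\bar a_{1j}a_{2j}^2w_{1j}w_{2j}^2$,*

$$
X_j=-2\operatorname{Im}\Big\langle S_j,G\sum_lS_l\Big\rangle,\qquad
|R_{nj}|\le\tilde O(\epsilon)\rho_n+2\epsilon^{-2}|\xi|\sqrt{\rho_n}.\tag{12}
$$

*A band that is not in an encounter obeys $\rho_{nj}'=R_{nj}$. With $b_j=\sqrt{\rho_{1j}}\,\rho_{2j}$,*

$$
\sum_jX_j\ge0,\qquad|X_j|\le L^pb_j\sum_lb_l.\tag{13}
$$

The first error term in Eq. (12) is proportional to the population of the band itself. This allows us to follow a seed much smaller than $\epsilon$.

*Proof.* We have $\dot\rho_{nj}=2\operatorname{Im}[\bar a_{nj}(F_{nj}+\xi_{nj})]$. Each monomial of charge $e_n$ contains a band-$n$ amplitude. The orders $m\ge3$, and all terms with negligible coefficients, can therefore be placed in $R_{nj}$.

At first order, $F_{1,nj}$ consists of self- and cross-phase modulation. It is a real multiple of $a_{nj}$ and does not contribute. At second order, the drive enters through $\langle w_{nj},\partial_\theta w_{nl}\rangle$. This vanishes for $j=l$, because $w_{nj}$ is real and normalized, and it is negligible otherwise.

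The rest of $F_{2,nj}$ is the charge-$e_n$ part of $\sigma\langle w_{nj},2|\psi_0|^2\Phi_1+\psi_0^2\bar\Phi_1\rangle$. The derivative of $\Phi_1$ along $F_1$ does not enter, since it preserves charge and the charge-$e_n$ part of $\Phi_1$ has no band-$n$ component.

Decompose $|\psi_0|^2\psi_0=\sum_qS^q$ by charge, so that $\Phi_1=\sigma\sum_qG_qS^q$. Let $\hat q_{nj}=a_{nj}\partial_{a_{nj}}-\bar a_{nj}\partial_{\bar a_{nj}}$ and $\zeta=a_{nj}w_{nj}$. Then

$$
\operatorname{Im}\langle\zeta,2|\psi_0|^2\Phi_1+\psi_0^2\bar\Phi_1\rangle
=\operatorname{Im}\langle2|\psi_0|^2\zeta-\psi_0^2\bar\zeta,\Phi_1\rangle
=\operatorname{Im}\langle\hat q_{nj}(|\psi_0|^2\psi_0),\Phi_1\rangle .
$$

Taking the part of zero charge gives

$$
\rho_{nj}'=2\sum_q\operatorname{Im}\langle\hat q_{nj}S^q,G_qS^q\rangle+R_{nj}.\tag{14}
$$

Only the charges $e_n$, $2e_1-e_2$ and $2e_2-e_1$ have non-negligible $S^q$. Each such $S^q$ is a sum of localized pieces spaced by $L$. Each piece is a complex number times a real function, and it is an eigenvector of every $\hat q_{nj}$.

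For $q\neq2e_2-e_1$ we have $\omega_q\le-c$. Without the absorber, $G_q$ would be, up to a negligible term, the real symmetric operator

$$
\frac1{2\pi i}\oint\frac{(E-H)^{-1}}{E-\omega_q}\,dE .
$$

The contour is a small circle around $\omega_q$ at a fixed distance from the spectrum. At such a distance the resolvent kernel decays exponentially at a uniform rate (the Combes–Thomas estimate [21]). The response to each piece is therefore negligible at the absorber and at the other pieces. Its product with its own piece is real. These charges do not contribute to Eq. (14).

For $q=2e_2-e_1$ the pieces are the $S_j$, with $\hat q_{1j}S_j=-S_j$ and $\hat q_{2j}S_j=2S_j$. This proves Eq. (11). Equation (13) follows from $\sum_jX_j=2\|A^{1/2}G\sum_jS_j\|^2$ and $\|G\|\le L^p$. ∎

We now solve these equations when one pair, $j=0$, dominates. Let $\nu_n=\rho_n-\rho_{n0}$ be the population of the other wells.

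**Lemma 4.** *At a time $t_0$ in an encounter, suppose that $\rho_{20}$ is not small, that $\rho_{10}>0$, and that*

$$
\nu_2=\tilde O(\epsilon),\qquad\nu_1=\tilde O(\epsilon\rho_{10}),\qquad\int_{t_0}|\xi|\,dt=\tilde O\big(\epsilon\sqrt{\rho_{10}(t_0)}\big).
$$

*Let the drive be smooth for the rest of the encounter. Then the bounds on $\nu_1$ and $\nu_2$ persist, and $I=2\rho_{10}+\rho_{20}$ is constant up to $\tilde O(\epsilon)$. The ratio $u=2\rho_{10}/\rho_{20}$ obeys*

$$
\ln u+u=\ln u(t_0)+u(t_0)+I^2\Lambda(t_0,t)+\tilde O(\epsilon).\tag{15}
$$

*Proof.* Let $\nu=\nu_1+\nu_2$. For $j\ne0$, Eq. (13) gives $X_j=\tilde O(\nu^{3/2})$. The integral of each $R_{nj}$ is $\tilde O(\epsilon)$. A continuity argument then gives $\nu=\tilde O(\epsilon)$ throughout. Hence $b_j=\tilde O(\epsilon\sqrt{\rho_1})$ for $j\neq0$, and

$$
X_0=\Gamma\rho_{10}\rho_{20}^2+\tilde O(\epsilon\rho_1),\qquad X_j=\tilde O(\epsilon\rho_1)\quad(j\ne0).
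$$

Since $\Gamma\ge0$, we have $(\sqrt{\rho_1})'\ge-\tilde O(\epsilon)\sqrt{\rho_1}-C\epsilon^{-2}|\xi|$. By the assumption on $\xi$, the population $\rho_1$ never falls below half of any earlier value. Integrating the equations for $j\neq0$ now gives $\nu_1=\tilde O(\epsilon\rho_1)$ at every time. Therefore

$$
(\ln\rho_{10})'=\Gamma\rho_{20}^2,\qquad\rho_{20}'=-2\Gamma\rho_{10}\rho_{20}^2,
$$

up to terms whose absolute integrals are $\tilde O(\epsilon)$. This gives the conservation of $I$.

Next integrate $(1/\rho_{20})'=2\Gamma\rho_{10}+\dots$, again with a continuity argument. The result is $1/\rho_{20}=\tilde O(1)$, so the errors may be divided by powers of $\rho_{20}$. To the same accuracy, $u'/u=\Gamma I\rho_{20}$. Since $1+u=I/\rho_{20}$, we obtain $(\ln u+u)'=\Gamma I^2$. ∎

### D. Proof of Theorem 1

*The initial soliton.* We use the usual anticontinuum construction [22]. In the stationary equation $\mu\phi=H\phi+\sigma\epsilon\phi^3$, put $\phi=\sum_jc_jw_{nj}+\phi_\perp$ and $\mu=E_n+\sigma\epsilon\lambda$. A contraction argument gives $\phi_\perp=\tilde O(\epsilon)$. The remaining equations are

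$$
\lambda c_j=c_j^3\!\int\! w_{nj}^4\,dx+\tilde O(\epsilon),\qquad\sum_jc_j^2=1+\tilde O(\epsilon).
$$

The unperturbed solution $c_j=\delta_{j0}$ is nondegenerate. Hence there is a normalized gap soliton $\phi=w_{n0}+\tilde O(\epsilon)$.

Away from the wells, $\phi''=2(V-\mu+\sigma\epsilon\phi^2)\phi$, and the coefficient of $\phi$ is at least $c$. By the maximum principle $A\phi$ is negligible, so Lemma 2 applies to $e^{-i\mu t}\phi$ at frozen $\theta$. Both $a$ and $r$ rotate as $e^{-i\mu t}$. Since $\|r\|$ is constant, Eq. (8) forces $r=\tilde O(\epsilon^{M+1})$. For another band $n'$, the relation $\mu a=F+\xi$ gives

$$
|\mu-E_{n'}|\sqrt{\rho_{n'}}\le\tilde O(\epsilon)\sqrt{\rho_{n'}}+\tilde O(\epsilon^{M+1}).
$$

Thus the amplitudes in all other bands are initially $\tilde O(\epsilon^{M+1})$.

*Part (a).* Suppose that $\rho_1\le\epsilon^c$, with $0<c\le1$. By Lemma 3 the band-2 populations change by only $\tilde O(\epsilon^c)$. Then $\sum_jX_j\le[\Gamma+\tilde O(\epsilon^c)]\rho_1$, and

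$$
\sqrt{\rho_1(t)}\le Ce^{\Lambda(t_0,t)/2}\Big(\sqrt{\rho_1(t_0)}+\int_{t_0}^t|\xi|\,dt'\Big).\tag{16}
$$

For a smooth drive and $t_0=0$, the bracket is $\tilde O(\epsilon^{M-1})$. The exponential is at most a fixed power of $1/\epsilon$, while $M$ is arbitrary. For large $M$ the supposition therefore persists, and $\rho_1$ stays below any chosen power of $\epsilon$. Since $\psi=\psi_0+\tilde O(\epsilon)$, part (a) follows.

*Part (b).* Take $M\ge2k+2$, and large enough that $\sqrt{\rho_1}\le\epsilon^{2k+1}$ just before the kink. The wave function is continuous at the kink, but the profile $\Phi$ is not.

Each $\tau$ derivative in Eq. (10) carries a factor $\epsilon^2$, so $\Theta^{(k)}$ first enters $\Phi$ at order $\epsilon^{2k}$. At that order it arises only from $k$ applications of $-iG_{e_n}\partial_\tau$ to $a_{nj}w_{nj}$. The jump of the profile is therefore

$$
\Delta\Phi=(-i)^kD\sum_{n,j}a_{nj}\,G_{e_n}^k\,\partial_\theta w_{nj}+\tilde O(\epsilon^{2k+1}).\tag{17}
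$$

The leading term is the familiar boundary term of linear adiabatic theory [23]. It must be compensated by jumps of $a$ and $r$, both of size $\tilde O(\epsilon^{2k})$.

On band 1, the operator $G_{e_2}$ acts as $1/(E_2-E_1)$. Just after the kink, therefore, $|a_{1j}|=\sqrt s\,|a_{2j}|+\tilde O(\epsilon^{2k+1})$. Using part (a), we find

$$
\rho_{10}=s[1+\tilde O(\epsilon)],\qquad\nu_1=\tilde O(\epsilon s),\qquad\nu_2=\tilde O(\epsilon).
$$

Equation (9) gives $\int|\xi|\,dt=\tilde O(\epsilon^{2k+1})=\tilde O(\epsilon\sqrt s)$. Lemma 4 now applies with $I=1+\tilde O(\epsilon)$ and $u(t_*)=2s[1+\tilde O(\epsilon)]$. It yields $ue^u=2se^{\Lambda+\tilde O(\epsilon)}$. The absorbed fraction is $1-\|\psi\|_{L^2}^2=1-\rho_1-\rho_2+\tilde O(\epsilon)$, and Eq. (4) follows.

*Part (c).* If $se^\Lambda\to\infty$, the encounter ends with $\rho_{10}=\frac12-o(1)$ and $\rho_2=o(1)$. By Eq. (13), $\rho_2$ cannot later grow by more than $\tilde O(\epsilon)$. In each later encounter, Eq. (11) conserves $2\rho_{1j}+\rho_{2j}$ for every pair separately, up to $\tilde O(\epsilon)$. Each $\rho_{1j}$ therefore changes by $o(1)$ per encounter. The number of encounters is bounded, so the new soliton stays in its well.

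The last assertion follows from Eq. (16) with $t_0=t_*$, using a smaller exponent $c$ in the supposition. ∎

### E. Verification for the reflectionless superlattice

For all $y_1,y_2$, the potential (6) has exactly two bound states, with energies $-\kappa_n^2/2$ [19]. At large separation it tends exponentially fast to the two isolated wells, whose centers differ from $y_n$ by constants. We let the offsets $y_n-x_n$ interpolate between these constants and vanish near coincidence. We blend the exponentially small mismatch at separations between $\delta L/2$ and $\delta L$. This gives (H1).

The cut-off bound states solve the lattice eigenvalue problem with error $O(e^{-cL})$. Take a partition of unity with $\sum\chi_i^2=1$ that varies on the scale $\delta L$ and isolates the wells or pairs. The localization formula [24]

$$
H=\sum_i\chi_iH\chi_i-\tfrac12\sum_i(\partial_x\chi_i)^2
$$

and the min–max principle show that no other states lie below $-C_0/L^2$. Projecting and orthonormalizing the cut-off states changes them by $O(e^{-cL})$ and gives the Wannier functions. Thus (H2) holds.

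It remains to show that $\beta$ and $K$ are not small. Place the kink at coincidence. For $\kappa_1=2$ and $\kappa_2=1$, we have $\Omega=1$ and, up to negligible terms,

$$
U=-3\operatorname{sech}^2x,\qquad w_1=\tfrac{\sqrt3}{2}\operatorname{sech}^2x,\qquad w_2=\sqrt{\tfrac32}\operatorname{sech}x\tanh x.
$$

Differentiating Eq. (6) gives $\partial_{y_n}U=2\kappa_n\partial_x(w_n^2)$. Hence

$$
\langle w_1,\partial_\theta w_2\rangle=\frac{\langle w_1,(\partial_\theta U)w_2\rangle}{E_2-E_1}
=\frac{3\pi}{32\sqrt2}\,(\partial_\theta y_2-5\,\partial_\theta y_1).
$$

For counter-moving wells this is of order $L$, so $\beta$ is not small.

For $K$, let $\varphi$ solve $H\varphi=\Omega\varphi$ on the ring cut open at the middle of $Y$, with Cauchy data of order one at the pair. By the transfer-matrix bound, $\varphi$ and $\partial_x\varphi$ are $\tilde O(1)$. Let $\chi$ be a smooth function that vanishes near the cut and equals one outside $Y$. Then

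$$
\langle\chi\varphi,f\rangle=\langle(\Omega-H)\chi\varphi,Gf\rangle+i\langle\chi\varphi,AGf\rangle=\tilde O(\sqrt\Gamma),
$$

because $(\Omega-H)\chi\varphi$ is supported in $Y$. So $\Gamma$ is not small whenever $f$ has nonzero overlap with a scattering state of the isolated pair.

At coincidence, one such state is $\varphi=e^{i\sqrt2x}(3\tanh^2x-3i\sqrt2\tanh x-3)$. Define

$$
T_m=\int e^{i\sqrt2x}\operatorname{sech}^mx\,dx,\qquad T_{m+2}=\frac{m^2+2}{m(m+1)}\,T_m,\qquad T_2=\frac{\sqrt2\,\pi}{\sinh(\pi/\sqrt2)} .
$$

Then

$$
\int\varphi\,\operatorname{sech}^4x\tanh^2x\,dx=\tfrac32T_4-4T_6+3T_8=\tfrac{12}{35}T_2\neq0 .
$$

By continuity the overlap stays nonzero over a fixed range of separations. This range is a $\theta$ interval of length $c/L$, so $K$ is not small.

## IV. Cascades and stimulated switching

### A. Programmable cascades

Since a kink selects the encounter in which a transition occurs, several transitions can be scheduled in succession.

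**Theorem 2.** *Suppose that each pair of consecutive bands has an encounter containing a phase at which $\beta$ and $K$ are not small, in every cell. Start from the gap soliton of band $B$. There is a drive with $B-1$ first-order kinks under which the soliton moves successively with $\mathcal C_B,\mathcal C_{B-1},\dots,\mathcal C_1$. Each stage can last any prescribed finite number of cycles. After $m$ switches the soliton holds $[2^{-m}+o(1)]N$ particles.*

*Proof.* Start the drive smoothly and put a kink at each selected phase. From each kink to the end of its encounter, sweep slowly enough that $\Lambda=\ln^2\epsilon$. Elsewhere, sweep so fast that the total $\tau$ spent is at most $L^{-p-1}$, with $p$ taken from Eq. (13). Make all other changes of speed smooth. This drive satisfies the conditions of Sec. II.

Call a well *occupied* if it carries the soliton or an earlier remnant of it. Each band has at most one occupied well. We show inductively that two properties hold before each kink:

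1. The total population $\nu$ of the unoccupied wells is $\tilde O(\epsilon)$.
2. Each band not yet reached has population $\tilde O(\epsilon^6)$.

Both hold initially by Sec. III D. On a fast stretch, the occupied populations change by $o(1)$. If two occupied wells are partners, all other pairs have $b_j\le\nu^{3/2}$. Otherwise every pair has $b_j\le C\sqrt\nu$. In both cases $|X_j|\le CL^p\nu$ for each pair that contains an unoccupied well. Gronwall's inequality preserves property 1.

For a band $n$ not yet reached, Eq. (13) gives $|X_j|\le CL^p\rho_n$ on fast stretches. During the slow stretches before its own kink, this band is not in an encounter. By Eqs. (17) and (9), each earlier kink adds only $\tilde O(\epsilon^3)$ to its amplitudes. This preserves property 2.

At the next kink, Eq. (17) gives the partner well a population $\epsilon^{4+o(1)}$. The other wells of that band hold $\tilde O(\epsilon^5)$, and $\int|\xi|\,dt=\tilde O(\epsilon^3)$. Lemma 4 therefore applies and preserves property 1. Since $I\ge2^{-B}$ and $\Lambda=\ln^2\epsilon$, Eq. (15) gives $u\to\infty$. Half of the population, up to $o(1)$, passes to the partner well. ∎

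Every finite sequence of integers occurs in this way. In the reflectionless lattice, choose the $\kappa_n^2$ rationally independent, with each ratio $\kappa_n/\kappa_{n+1}$ close to 2. Choose paths with the desired windings $\mathcal C_n$ that cross one pair at a time. Let consecutive sublattices meet at least once with opposite velocities. The two overlaps computed in Sec. III E remain nonzero by scaling and continuity.

### B. Stimulated switching

A first-band soliton can take the place of the kink. Let two gap solitons, with $N_1^0$ particles in band 1 and $N_2^0$ in band 2, enter an encounter as partners. Keep the ratio $N_1^0/N_2^0$ fixed as $\epsilon\to0$. Their superposition has $r=\tilde O(\epsilon)$ and $\nu_1,\nu_2=\tilde O(\epsilon^2)$, so Lemma 4 applies. For a uniform sweep, with $K$ integrated over the whole encounter,

$$
\frac{2N_1}{N_2}=W\!\left(u_0\exp\!\Big[u_0+\frac{g^2(2N_1^0+N_2^0)^2K}{v}\Big]\right),\qquad u_0=\frac{2N_1^0}{N_2^0},\tag{18}
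$$

and $2N_1+N_2=2N_1^0+N_2^0$. The relative errors are $\tilde O(\epsilon)$.

The outcome does not depend on the relative phase. A gain of order one suffices for appreciable conversion, without the logarithm of Eq. (5). For slow sweeps, the first-band soliton leaves with $N_1^0+N_2^0/2$ particles.

The simulations of scalar collisions in Ref. [11] also show no appreciable phase dependence. At the strong nonlinearity used there, however, the first-band soliton can be destroyed. Equation (18) excludes this in our regime.

## V. Conclusion and discussion

We have proved that a pumped gap soliton of the GP equation can change its Chern number under a drive that is adiabatic for the linear bands. Equations (3)–(5) give the seed, the populations during the transition, and the threshold, all in terms of the linear lattice. They reproduce the trends with particle number and sweep rate found in Ref. [7]. They also show that instability windows alone do not decide the outcome, because drives with the same gain and different smoothness can transport the soliton in opposite directions.

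The proofs require narrow bands, weak interactions, an absorber and a finite number of cycles. They concern the noise-free mean-field equation. In an experiment, fluctuations would add to the seed and limit the protection offered by a smooth ramp. The approach to the fraction one half is also slow, since the remnant $1/(1+u)$ decreases only as the inverse of the excess gain.

Although the bichromatic lattice of Ref. [7] lies outside this regime, the switches reported there come close to the predicted yield:

| Transition in Ref. [7] | Reported particle numbers | Retained fraction |
|---|---|---|
| Single switch | $8.2\to4.8$ | 0.59 |
| Cascade, first step | $9.1\to4.7$ | 0.52 |
| Cascade, second step | $4.7\to2.4$ | 0.51 |

This suggests, but does not prove, that the same pair process dominates at strong nonlinearity. A direct test would be to repeat those simulations with a smoothly started sweep, for which our results suggest a delayed or suppressed switch.

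## References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[2] R. Citro and M. Aidelsburger, Nat. Rev. Phys. **5**, 87 (2023).

[3] M. Jürgensen, S. Mukherjee, and M. C. Rechtsman, Nature **596**, 63 (2021).

[4] M. Jürgensen and M. C. Rechtsman, Phys. Rev. Lett. **128**, 113901 (2022).

[5] Q. Fu, P. Wang, Y. V. Kartashov, V. V. Konotop, and F. Ye, Phys. Rev. Lett. **128**, 154101 (2022).

[6] N. Mostaan, F. Grusdt, and N. Goldman, Nat. Commun. **13**, 5997 (2022).

[7] T. Jiang, J. Liu, and L.-C. Zhao, arXiv:2606.31006.

[8] T. Jiang and L.-C. Zhao, arXiv:2601.01355.

[9] A. Dey, D. Cohen, and A. Vardi, arXiv:1805.05165; arXiv:1812.09870.

[10] X. Cao, X. Li, L. Bai, Z. Liang, L.-C. Zhao, and Y. Hu, arXiv:2603.29160.

[11] N. Mao, G.-C. Guo, and X.-W. Luo, arXiv:2610.29301.

[12] A. Soffer and M. I. Weinstein, Rev. Math. Phys. **16**, 977 (2004); Phys. Rev. Lett. **95**, 213905 (2005).

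[13] T.-P. Tsai and H.-T. Yau, Int. Math. Res. Not. **2002**, 1629 (2002).

[14] Z. Gang and M. I. Weinstein, arXiv:1011.2192.

[15] M. Maeda, arXiv:1908.08630.

[16] D. E. Pelinovsky, A. A. Sukhorukov, and Y. S. Kivshar, Phys. Rev. E **70**, 036618 (2004).

[17] C. Sparber, arXiv:1411.0335; Z. Gang and P. Grech, arXiv:1508.02351.

[18] S. Cuccagna and M. Maeda, arXiv:2004.01366.

[19] I. Kay and H. E. Moses, J. Appl. Phys. **27**, 1503 (1956); V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[20] D. Wei, arXiv:1811.11904, Theorem 1.3.

[21] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[22] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[23] L. M. Garrido and F. J. Sancho, Physica **28**, 553 (1962).

[24] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.
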